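\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hEh}{\hat{\mathcal E}}
\newcommand{\hSh}{\hat{\mathcal S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\colim}{\operatorname*{colim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Construction of Profinite Homotopy Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that simplicial profinite sets carry Quick's left proper, fibrantly generated, simplicial model structure, with his explicit generators in their corrected form. The main tool is that the left lifting property against these generators survives cofiltered limits. This lets ordinary facts about simplicial sets replace most of the profinite machinery used before.
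\end{abstract}
\maketitle

\section{Introduction}

Simplicial profinite sets form a category $\hSh$ in which profinite completion of homotopy types can be carried out rigidly. For each prime $p$, Morel \cite{morel} gave $\hSh$ a model structure based on continuous $\Z/p$-cohomology. Quick \cite[Theorem 2.12]{q1} treated all finite groups at once. His cofibrations are the monomorphisms, and his weak equivalences are detected by $\pi_0$, by profinite fundamental groups and by cohomology with finite local coefficients. The theorem also names sets $P$ and $Q$ of generating fibrations and generating trivial fibrations. The set $P$ printed in \cite{q1} is too small, so that clause is false as it stands there; see Remark \ref{toosmall}. Quick corrected it in \cite[Theorem 2.3]{q2}, following a suggestion of the referee. We prove the theorem with the corrected $P$ and with either version of $Q$. All its other assertions are proved as originally stated.

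We know of two earlier proofs. Quick verifies the dual of Kan's recognition theorem. He uses Morel's lemma that maps with the right lifting property against monomorphisms are homotopy equivalences, the homotopy invariance of the profinite invariants, and a description of nonabelian $H^1$ by outer homomorphisms. The version in \cite{q1} also uses a Cartan--Leray spectral sequence. He identifies the cofibrations by means of Zorn's lemma and free profinite groups, and obtains the simplicial axiom from van Kampen and Mayer--Vietoris theorems. Blom and Moerdijk \cite{bm} develop a general construction of model structures on pro-categories and apply it through the description of $\hSh$ as a pro-category in \cite{bhh}. Their weak equivalences are defined by mapping spaces, and the agreement with Quick's structure is a further result \cite[Corollary 6.6]{bm}.

The proof below needs none of these ingredients. Call a map \emph{anodyne} if it has the left lifting property against $P$. The objects occurring in $P$ represent finitely many functions subject to finitely many equations, so anodyne maps are closed under cofiltered limits. Once the model structure exists this is a known property \cite[Proposition 2.14]{q1}, but we use it as the starting point. It justifies the passage to connected spaces, which is made without proof in \cite{q2}. In the connected case, three of the six families in $P$ are finite coverings and are handled together, and surjectivity on $\pi_1$ can be read off from $H^0$. The same closure property carries trivial cofibrations of simplicial finite sets over to $\hSh$. Together with a one-step factorization, this gives the axioms on trivial fibrations, and it also gives the simplicial axiom.

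The translation of lifting problems into cochains is taken from Morel and Quick. Factoring a map through a product with an injective object is a standard device, see \cite{ahrt}, and the other factorization is the dual of Quillen's small object argument \cite{quillen}. Beyond textbook facts on simplicial sets and model categories, we use only Stone duality and the Galois theory by which $\pi_1$ is defined.

Section 2 starts with the definitions, in the form in which we need them. The proof occupies \S\ref{model}, and \S\ref{remarks} contains two remarks on the statement.

\section{Profinite Spaces and Their Model Structure}

The category $\hEh$ of profinite sets is complete and cocomplete. Hence so is the category $\hSh$ of its simplicial objects, the \emph{profinite spaces}. It contains the \emph{simplicial finite sets}, which are the simplicial sets that are finite in each degree. A map in $\hSh$ is called \emph{injective} if it is so in each degree. We write $C(T,S)$ for the set of continuous maps from a profinite set $T$ to a finite set $S$. By Stone duality \cite{johnstone}, the following hold.
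\begin{itemize}
\item[(E)] If $T'\to T$ is injective and $S\neq\emptyset$, then $C(T,S)\to C(T',S)$ is surjective.
\item[(F)] For a cofiltered limit, $C(\lim T_\alpha,S)=\colim C(T_\alpha,S)$.
\end{itemize}

Let $K(S,0)$ be the constant simplicial set $S$. The functor $X\mapsto C(X_n,S)$ is represented by the simplicial finite set $L(S,n)\colon[m]\mapsto S^{\Delta[m]_n}$. For a finite abelian group $M$, the subobject $K(M,n)\subseteq L(M,n)$ represents the cocycles, and the coboundary defines a map $L(M,n)\to K(M,n+1)$. For a finite group $G$, put $EG=L(G,0)$ and $BG=EG/G$. Then $BG$ is the nerve of $G$, so a map $X\to BG$ is a function $\rho\in C(X_1,G)$ with $\rho(d_1x)=\rho(d_2x)\rho(d_0x)$ for all $x\in X_2$.

The profinite set $\pi_0X$ is the coequalizer of $X_1\rightrightarrows X_0$ in $\hEh$. Thus $\Hom(X,K(S,0))=C(\pi_0X,S)$. We call $X$ \emph{connected} if $\pi_0X$ is a point. For a closed subset $U\subseteq\pi_0X$, let $X_U$ be the part of $X$ lying over $U$. The \emph{component} $X_t$ of $t\in\pi_0X$ is the cofiltered limit of the summands $X_U$, where $U$ runs through the clopen neighbourhoods of $t$. It is nonempty, and it is connected: by (F), a map $X_t\to K(S,0)$ extends to some $X_U$, hence to $X$, and so it is constant.

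\subsection{Finite coverings and fundamental groups}\label{coverings}

A \emph{finite covering} is a map $E\to X$ such that each $E_n\to X_n$ is locally trivial with finite fibres and all simplicial operators induce bijections between fibres. Let $\Cov(X)$ be the category of finite coverings of $X$.

Suppose that $X$ is connected, and let $x$ be a vertex. A finite diagram in $\Cov(X)$ is locally constant over each $X_n$. So finite limits, finite sums, quotients by finite groups, images and complements of images can be formed fibrewise. A morphism that is bijective over $x$ is an isomorphism, because the simplices over which it is bijective form a summand of $X$. Hence $\Cov(X)$ is a Galois category, and $\pi_1(X,x)$ is defined as the automorphism group of its fibre functor at $x$. By Grothendieck's theorem \cite[V.4.1]{sga1}, this functor identifies $\Cov(X)$ with the category of finite continuous $\pi_1(X,x)$-sets.

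For a map $f$ of connected spaces, $f^*$ corresponds to restriction along $\pi_1(f)$. Therefore $\pi_1(f)$ is an isomorphism, at one vertex or at all, if and only if $f^*$ is an equivalence. For general $X$, the group $\pi_1(X,x)$ is that of the component of $x$.

A \emph{principal $G$-covering} is a finite covering with a $G$-action that is free and transitive on each fibre. Over a connected space it suffices to check this on one fibre. Each map $\rho\colon X\to BG$ gives an example $X_\rho=X\times_{BG}EG$.

\begin{lemma}\label{principal}
Let $T\to X$ be a principal $G$-covering. Then $T_0\cong G\times X_0$. Each continuous equivariant map $\tau\colon T_0\to G$ determines, naturally in $X$, a map $\rho\colon X\to BG$ and an isomorphism $T\cong X_\rho$. For $T=X_\rho$ and $\tau$ the projection, we recover $\rho$.
\end{lemma}
\begin{proof}
The map $T_0\to X_0$ is trivial over a finite clopen partition of $X_0$, so it has a continuous section. The map $\tau$ is the same as an equivariant map $T\to EG$. Dividing by $G$ gives $\rho$, and the equivariant map $T\to X_\rho$ is bijective on fibres.
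\end{proof}

\subsection{Cochains with local coefficients}\label{cochains}

Let $M$ be a finite $G$-module and let $\rho\colon X\to BG$ be a map. We write $C^*(X;\rho^*M)$ for the complex of continuous $G$-equivariant $M$-valued cochains on $X_\rho$, and $H^*(X;\rho^*M)$ for its cohomology. We keep the letter $\rho$ for composites of $\rho$ with maps into $X$. Each simplex of $X$ has a unique lift to $X_\rho$ whose initial vertex maps to $1\in G$. Evaluating on these lifts gives
\begin{equation}\label{twisted}
C^n(X;\rho^*M)=C(X_n,M),\qquad
(\delta c)(x)=\rho(x_{01})\,c(d_0x)+\sum_{k=1}^{n+1}(-1)^kc(d_kx),
\end{equation}
where $x_{01}$ is the initial edge of $x$. Put
$$L^G(M,n)=EG\times_GL(M,n),\qquad K^G(M,n)=EG\times_GK(M,n).$$
Lifts of $\rho$ to $L^G(M,n)$ are equivariant maps $X_\rho\to L(M,n)$, that is, elements of $C^n(X;\rho^*M)$. Lifts to $K^G(M,n)$ are the cocycles. In particular, a $0$-cocycle is a section of the finite covering $X_\rho\times_GM\to X$, so for connected $X$ we have
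\begin{equation}\label{hzero}
H^0(X;\rho^*M)=M^{\pi_1(X,x)}.
\end{equation}

These complexes compute the cohomology with finite local coefficients of \cite[\S 2.2]{q1} and \cite[\S 2]{q3}. Indeed, a finite local system on a connected $X$ is a finite continuous $\pi_1$-module $M$, and its cochains are the continuous equivariant cochains on the universal covering. If $\pi_1$ acts through a homomorphism to a finite group $G$, these are the equivariant cochains on the associated principal $G$-covering. By Lemma \ref{principal}, that covering is of the form $X_\rho$. For general $X$, the cited definition prescribes a module for each component and takes the product of the complexes; see also Remark \ref{global}.

\subsection{The model structure}\label{model}

By the preceding discussion, \cite[Definition 2.6]{q1} reads as follows.

\begin{defn}\label{we}
A map $f\colon X\to Y$ of connected profinite spaces is a \emph{weak equivalence} if
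\begin{itemize}
\item[(a)] $\pi_1(f)$ is an isomorphism, and
\item[(b)] $H^*(Y;\rho^*M)\to H^*(X;\rho^*M)$ is an isomorphism for all finite groups $G$, finite $G$-modules $M$ and maps $\rho\colon Y\to BG$.
\end{itemize}
An arbitrary map $f$ is a \emph{weak equivalence} if $\pi_0(f)$ is an isomorphism and each induced map $f_t$ of components is a weak equivalence.
\end{defn}

Weak equivalences are closed under retracts, as one sees by pulling $\rho$ back along the retraction. They also satisfy two-out-of-three. For if two of $f$, $g$ and $gf$ are weak equivalences, then all three are isomorphisms on $\pi_0$ and $\pi_1$, and so every finite local system on the source of $g$ comes from its target.

Let $S$, $G$ and $M$ run through representatives of the finite sets, the finite groups and the finite $G$-modules, and let $n\geq0$. The set $P$ of \cite{q2} consists of the maps
$$\begin{array}{lll}
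K(S,0)\to\ast, & K(S,0)\to K(S,0)\times K(S,0), & EG\to BG,\\[3pt]
BG\to\ast, & L^G(M,n)\to K^G(M,n+1), & K^G(M,n)\to BG,
\end{array}$$
the second being the diagonal. The set $Q$ of \cite{q1} consists of the maps $EG\to\ast$ and $L(M,n)\to\ast$. The set $Q'$ used in \cite{q2} consists of the maps $EG\to\ast$ and $L^G(M,n)\to BG$. A map is \emph{anodyne} if it has the left lifting property against every map in $P$.

\begin{lemma}\label{limits}
If $Z$ is the source or target of a map in $P$, $Q$ or $Q'$, then $\Hom(-,Z)$ turns cofiltered limits into colimits. If $i=\lim i_\alpha$ is a cofiltered limit of maps and $p\in P$, then:
\begin{enumerate}
\item every commutative square from $i$ to $p$ is induced by one from some $i_\alpha$ to $p$;
\item if a square from $i_\alpha$ to $p$ acquires a lift on $i$, it acquires a lift on some $i_\beta$.
\end{enumerate}
In particular, a cofiltered limit of anodyne maps is anodyne.
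\end{lemma}
\begin{proof}
By the descriptions above, including (\ref{twisted}), a map $X\to Z$ consists of finitely many continuous functions from the $X_n$ to finite sets, subject to finitely many equations between such functions. Since filtered colimits of sets commute with finite limits, (F) gives the first claim. Write $i\colon A\to B$ and $p\colon E\to F$. Then the map from lifts to squares,
$$\Hom(B,E)\to\Hom(A,E)\times_{\Hom(A,F)}\Hom(B,F),$$
is the filtered colimit of the corresponding maps for the $i_\alpha$. The rest follows.
\end{proof}

\begin{lemma}\label{injective}
A map is injective if and only if it has the left lifting property against $Q$, and likewise for $Q'$. Anodyne maps are injective. For each $X$, the evaluation map
$$e\colon X\to L(X):=\prod_{n\geq0}\ \prod_{c\in C(X_n,\Z/2)}L(\Z/2,n)$$
is injective, and $L(X)\to\ast$ has the right lifting property against injective maps.
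\end{lemma}
\begin{proof}
A lifting problem for $A\to B$ against a map in $Q$ or $Q'$ asks us to extend a continuous function from $A_n$ to $B_n$, with values in $G$ or $M$. For injective maps this is possible by (E). Since $C(A_n,\Z/2)$ separates points, $e$ is injective, and so is any map with the left lifting property against all $L(\Z/2,n)\to\ast$. Taking $G$ trivial, we see that these maps lie in $Q$ and $Q'$ and are composites of two maps in $P$.
\end{proof}

\begin{lemma}\label{components}
Let $i\colon A\to B$ induce an isomorphism on $\pi_0$. Then $i$ is anodyne if and only if each map $i_t\colon A_t\to B_t$ of components is anodyne.
\end{lemma}
\begin{proof}
We have $i_t=\lim_Ui_U$, over the clopen neighbourhoods $U$ of $t$. Each $i_U$ is a retract of $i$: collapse the complementary summands of $A$ and $B$ to a vertex $a$ of $A_U$ and to $i(a)$. So if $i$ is anodyne, then $i_t$ is anodyne by Lemma \ref{limits}.

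Conversely, suppose that all $i_t$ are anodyne, and take a square from $i$ to a map in $P$. By Lemma \ref{limits}(2), each $t$ has a clopen neighbourhood over which there is a lift. Refine this cover of $\pi_0B$ to a finite clopen partition and combine the lifts.
\end{proof}

\begin{prop}\label{key}
A map is anodyne if and only if it is an injective weak equivalence.
\end{prop}
\begin{proof}
Let $i\colon A\to B$ be the map. Lifting against the first two families in $P$ means that $C(\pi_0B,S)\to C(\pi_0A,S)$ is surjective and injective for all $S$, that is, that $\pi_0(i)$ is an isomorphism. By Lemmas \ref{injective} and \ref{components}, we may therefore assume that $i$ is injective and that $A$ and $B$ are connected.

\emph{Condition (b).} Fix $\rho\colon B\to BG$ and $M$. The restriction
$$r\colon C^*(B;\rho^*M)\to C^*(A;\rho^*M)$$
is surjective by (\ref{twisted}) and (E). So it is a quasi-isomorphism if and only if its kernel $N$ is acyclic. By (\ref{hzero}), we always have $H^0(N)=0$.

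A square from $i$ to $L^G(M,n)\to K^G(M,n+1)$ lying over $\rho$ consists of an $n$-cochain $a$ on $A$ and an $(n+1)$-cocycle $z$ on $B$ with $\delta a=rz$. A lift is a cochain $b$ on $B$ with $rb=a$ and $\delta b=z$. Choose any $b'$ with $rb'=a$. Then $z-\delta b'$ is a cocycle in $N$, and a lift exists exactly when it is a coboundary in $N$. Every cocycle in $N^{n+1}$ arises in this way, with $a=0$ and $b'=0$. Hence (b) holds if and only if $i$ lifts against all the maps $L^G(M,n)\to K^G(M,n+1)$. In that case it also lifts against their pullbacks along the zero sections, which are the maps $K^G(M,n)\to BG$.

\emph{A weak equivalence is anodyne.} Four families remain, and (a) says that $i^*\colon\Cov(B)\to\Cov(A)$ is an equivalence. The first three families in $P$ consist of finite coverings. A lifting problem against one of them asks us to extend a section of $i^*E$ to a section of $E$, for some $E\in\Cov(B)$. This is possible because $i^*$ is full.

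Finally, let $\rho\colon A\to BG$ be given. Since $i^*$ is an equivalence, $A_\rho\cong i^*T$ for a principal $G$-covering $T$ of $B$. As $T_0\cong G\times B_0$, the projection $(A_\rho)_0\to G$ extends by (E) to a continuous equivariant map $T_0\to G$. By Lemma \ref{principal}, this yields an extension of $\rho$ to $B$.

\emph{An anodyne map is a weak equivalence.} We have already shown (b). Let $G$ be a finite quotient of $\pi_1A$, with Galois covering $A_\rho$. Since $\rho$ extends to $B$, this covering is pulled back from $B$. So the kernel of $\pi_1(i)$ acts trivially on its fibre, and hence dies in $G$. As $G$ was arbitrary, $\pi_1(i)$ is injective.

Now let $G$ be a finite quotient of $\pi_1B$, with Galois covering $B_\rho$, and let $H\subseteq G$ be the image of $\pi_1A$. For the group ring $M=(\Z/2)[G]$, condition (b) and (\ref{hzero}) give $M^G=M^H$. So $\sum_{h\in H}h$ is $G$-invariant, which forces $H=G$. Thus the closed image of $\pi_1(i)$ is dense, and (a) holds.
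\end{proof}

\begin{lemma}\label{products}
Let $X$ and $Y$ be profinite spaces.
\begin{enumerate}
\item If $k\colon V\to W$ is an injective weak homotopy equivalence of simplicial finite sets, then $Y\times k$ is anodyne.
\item The zero section $Y\to Y\times L(X)$ is anodyne.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For simplicial finite sets all continuity conditions are empty, so components, finite coverings and cochains are the ordinary ones. A weak homotopy equivalence induces a bijection on components, an equivalence on coverings and isomorphisms on cohomology with local coefficients \cite[Appendix I]{gz}, \cite[II.3]{quillen}. So if $Y$ is a simplicial finite set, $Y\times k$ satisfies Definition \ref{we}, and it is anodyne by Proposition \ref{key}. A general $Y$ is closed in $L(Y)$, and hence is the cofiltered limit of its images in the finite subproducts. These images are simplicial finite sets, and Lemma \ref{limits} applies.

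(2) Each finite subproduct $L_\alpha$ of $L(X)$ is a simplicial finite set. It is a contractible Kan complex, because $L_\alpha\to\ast$ lifts against all $\partial\Delta[m]\to\Delta[m]$ by Lemma \ref{injective}. Apply (1) to the zero vertex $\ast\to L_\alpha$ and pass to the limit.
\end{proof}

\begin{theorem}[Quick]\label{main}
The weak equivalences of Definition \ref{we}, with the injective maps as cofibrations, define a left proper, fibrantly generated model structure on $\hSh$. The set $P$ generates the fibrations, and each of $Q$ and $Q'$ generates the trivial fibrations.
\end{theorem}
\begin{proof}
By Proposition \ref{key}, the trivial cofibrations are the anodyne maps. Define the fibrations by the right lifting property against them. Then one lifting axiom and the closure of the three classes under retracts hold, and two-out-of-three was checked above. It remains to factor a map $f\colon X\to Y$ in two ways and to prove the other lifting axiom.

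First factor $f$ as
$$X\xrightarrow{\ j=(f,e)\ }Y\times L(X)\xrightarrow{\ q\ }Y.$$
By Lemma \ref{injective}, $j$ is a cofibration and the projection $q$ lifts against all cofibrations. In particular, $q$ is a fibration. It has an anodyne section by Lemma \ref{products}(2), so it is a weak equivalence.

If $f$ is a trivial fibration, then $j$ is a trivial cofibration by two-out-of-three. Lifting $j$ against $f$ exhibits $f$ as a retract of $q$. So $f$ lifts against all cofibrations.

For the second factorization, put $Y^0=Y$ and $f^0=f$. Given $f^m\colon X\to Y^m$, let $\sigma$ run through all commutative squares from $f^m$ to a map $E_\sigma\to F_\sigma$ in $P$. Put
$$Y^{m+1}=Y^m\times_{\prod F_\sigma}\prod E_\sigma,$$
and let $f^{m+1}\colon X\to Y^{m+1}$ be the induced map. The map $\lim Y^m\to Y$ is a fibration, because right lifting properties are preserved by products, pullbacks and limits of towers. By Lemma \ref{limits}(1), a square from $\lim f^m$ to a map in $P$ is induced by a square $\sigma$ at some stage $m$. The projection $\lim Y^m\to Y^{m+1}\to E_\sigma$ is then a lift. So $\lim f^m$ is anodyne.

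We have obtained a model structure, and both factorizations are functorial. The trivial cofibrations are characterized by lifting against $P$, and the cofibrations by lifting against $Q$ or $Q'$. The targets of these maps are cosmall by Lemma \ref{limits}. This is what it means for these sets to generate. Finally, all objects are cofibrant, and any such model category is left proper \cite[Corollary 13.1.3]{hirsch}.
\end{proof}

The category $\hSh$ has mapping spaces $[n]\mapsto\Hom(X\times\Delta[n],Y)$. Let $W$ be a finite simplicial set, that is, one with finitely many nondegenerate simplices. The tensor with $W$ is $X\times W$. The cotensor is $[n]\mapsto\Hom(W\times\Delta[n],X)$, which in each degree is a finite limit of the profinite sets $X_m$.

\begin{prop}
The model structure of Theorem \ref{main} is simplicial in the sense of \cite[II.2]{quillen}.
\end{prop}
\begin{proof}
Let $j\colon A\to B$ be a cofibration and let $k\colon V\to W$ be an inclusion of finite simplicial sets. The map
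$$h\colon(A\times W)\cup_{A\times V}(B\times V)\to B\times W$$
is injective, because its source in degree $n$ is $(A_n\times(W_n\setminus V_n))\sqcup(B_n\times V_n)$. We must show that $h$ is a weak equivalence if $j$ or $k$ is. Pushouts preserve anodyne maps. So by two-out-of-three it suffices to show that $A\times k$ and $B\times k$ are both anodyne, or that $j\times V$ and $j\times W$ are.

If $k$ is a weak homotopy equivalence, the first holds by Lemma \ref{products}(1). If $j$ is a weak equivalence, then so is $j\times\Delta[n]$, by the same lemma for $\Delta[0]\to\Delta[n]$. In any model category, an objectwise weak equivalence between spans of cofibrant objects induces a weak equivalence of pushouts, provided that corresponding legs of the two spans are cofibrations \cite[Lemma 5.2.6]{hovey}. Apply this to cell attachments, by induction on the dimension and on the number of cells. It follows that $j\times W$ is a weak equivalence for every finite $W$, which gives the second.
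\end{proof}

\subsection{Remarks on the statement}\label{remarks}

Neither remark is used above.

\begin{remark}\label{toosmall}
The set of generating fibrations printed in \cite{q1} is the subset of $P$ obtained by omitting the diagonals and taking $G$ trivial in the last two families. Each of its maps is surjective on vertices or has empty source. Hence the inclusion $\ast\to\ast\sqcup\ast$ lifts against all of them, although it is not a weak equivalence.

Restoring the diagonals is not enough. Following \cite[Example 4.35]{hatcher}, attach a $3$-cell to $S^1\vee S^2$ along $2t-1\in\pi_2=\Z[t^{\pm1}]$. Model the inclusion of $S^1$ in this space by an inclusion of finite simplicial sets. It is an isomorphism on $\pi_1$ and on cohomology with constant coefficients. By the proof of Proposition \ref{key}, it lifts against the printed set and the diagonals. But its relative cohomology is nonzero for $M=\Z/3$ with $t$ acting by $-1$.
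\end{remark}

\begin{remark}\label{global}
One might prefer coefficients and cochains that vary continuously with the component. This amounts to imposing (b) on $f\colon X\to Y$ as a whole instead of on each $f_t$, and it gives the same weak equivalences. To see this, let $\pi_0(f)$ be an isomorphism and fix $\rho\colon Y\to BG$ and $M$. Let $D(U)$ be the cone of the map $C^*(Y_U;\rho^*M)\to C^*(X_U;\rho^*M)$. Then $D$ turns finite clopen partitions into direct sums, and $D(t)=\colim_{U\ni t}D(U)$ by (F). By compactness, $D(\pi_0Y)$ is acyclic if and only if every $D(t)$ is. Moreover, every map $Y_t\to BG$ extends to some $Y_U$ by Lemma \ref{limits}, and hence to $Y$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ahrt} J. Ad\'amek, H. Herrlich, J. Rosick\'y and W. Tholen, \emph{Weak factorization systems and topological functors}, Appl. Categ. Structures \textbf{10} (2002), 237--249.

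\bibitem{bhh} I. Barnea, Y. Harpaz and G. Horel, \emph{Pro-categories in homotopy theory}, Algebr. Geom. Topol. \textbf{17} (2017), 567--643.

\bibitem{bm} T. Blom and I. Moerdijk, \emph{Simplicial model structures on pro-categories}, Algebr. Geom. Topol. \textbf{23} (2023); arXiv:2009.07539.

\bibitem{gz} P. Gabriel and M. Zisman, \emph{Calculus of Fractions and Homotopy Theory}, Springer, 1967.

\bibitem{sga1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{hirsch} P. S. Hirschhorn, \emph{Model Categories and Their Localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{hovey} M. Hovey, \emph{Model Categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{johnstone} P. T. Johnstone, \emph{Stone Spaces}, Cambridge University Press, 1982.

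\bibitem{morel} F. Morel, \emph{Ensembles profinis simpliciaux et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France \textbf{124} (1996), 347--373.

\bibitem{q1} G. Quick, \emph{Profinite homotopy theory}, Doc. Math. \textbf{13} (2008), 585--612; arXiv:0803.4082.

\bibitem{q2} G. Quick, \emph{Continuous group actions on profinite spaces}, J. Pure Appl. Algebra \textbf{215} (2011), 1024--1039; arXiv:0906.0245.

\bibitem{q3} G. Quick, \emph{Some remarks on profinite completion of spaces}, Adv. Stud. Pure Math. \textbf{63} (2012), 413--448; arXiv:1104.4659.

\bibitem{quillen} D. G. Quillen, \emph{Homotopical Algebra}, Lecture Notes in Math. 43, Springer, 1967.

\end{thebibliography}

\end{document}
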